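\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,booktabs}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\kms}{km~s$^{-1}$}
\numberwithin{equation}{section}

\title{Prospects for halo-independent Dark Matter model selection via timing information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nuclear recoil times have been found to help in separating spin-independent (SI) from velocity-dependent dark matter (DM) interactions, provided that the DM velocity distribution is prescribed. We remove this assumption and obtain analytic results for a single detector, to all orders in the Earth's orbital speed. First, the magnetic dipole signal of \emph{every} halo coincides, in energy and time, with the SI signal of another halo whenever the threshold in $v_{\rm min}$ exceeds 60~\kms. The second halo is explicit, and is bound to the Galaxy if the first one is. Hence no halo-independent test can reject SI interactions in favour of a magnetic dipole, at any exposure. Second, an anapole or $\mathcal{O}_8$ signal from the Standard Halo Model is exactly degenerate with an SI signal above 347~\kms. Third, this last degeneracy is broken by timing information for thresholds below 97~\kms. We construct a $p$-value which is valid at any exposure, for any halo and for any SI mass up to a reference value. With a threshold of 36~\kms, an ideal detector reaches $3\sigma$ with at most $7.6\times10^4$ events, whereas the energy spectrum alone has no power. The exact identities neglect solar gravity, which we treat separately.
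\end{abstract}

\section{Introduction}

If a direct detection experiment observes Dark Matter (DM), its next task will be to identify the DM-nucleus interaction. This is difficult for interactions that differ mainly in their dependence on the DM velocity, because their recoil spectra can be very similar. The annual modulation of the rate~\cite{DFS} offers a second observable, as its amplitude and phase depend on how the cross section weights the velocity distribution~\cite{DGW}.

The value of this timing information was assessed for heavy DM by Witte, Gluscevic and McDermott~\cite{WGM}, and for a low-threshold Al$_2$O$_3$ detector by Catena and Zema~\cite{CZ}. Ref.~\cite{CZ} finds that timing lowers the $p$-value for rejecting spin-independent (SI) interactions in favour of a magnetic dipole (MD) from about 0.11 to about 0.06, for a DM mass of 3~GeV and 460~g$\times$year. It also reports that the anapole has a modulation similar to that of the dipole. Most recently, Alonso-Gonz\'alez and Cerde\~no~\cite{AC} compared the SI interaction with the operator $\mathcal{O}_8$ for sub-GeV DM. They find that $10^4$--$10^5$ events are needed, and that timing saves about an order of magnitude.

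These studies assume the Standard Halo Model (SHM) or specific variations of it. With an unknown halo~\cite{FLW}, Kahlhoefer and Wild~\cite{KW} found numerically that SI scattering can fit anapole and MD spectra on one target, but they neglected the time dependence. A stationary halo cannot produce an arbitrary modulation~\cite{Frandsen,HSZ}. It is therefore natural to expect that recoil times lift these degeneracies. To our knowledge, whether they do so has not been established.

Here we show that the answer depends on both the interaction and the threshold $w_0$ in $v_{\rm min}$.
\begin{enumerate}
\item For the pair of models in~\cite{CZ} the answer is negative. If $w_0\ge60$~\kms, the MD signal of any halo is an SI signal, including all harmonics of its modulation.
\item For $\mathcal{O}_8$ and the anapole it is negative at high threshold. Their signal is an SI signal for $w_0\ge347$~\kms\ in the SHM, and for $w_0\ge438$~\kms\ in any bound isotropic halo. We also obtain a converse.
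\item For $\mathcal{O}_8$ and the anapole it is positive at low threshold. We give a test of the SI hypothesis that needs no halo model, and that rejects it with probability tending to one on an SHM signal if $w_0<97$~\kms.
\end{enumerate}
The third result turns the finite gain from timing found in~\cite{WGM,CZ,AC} into the difference between no power and a consistent test. The first two show where such an improvement is impossible. All numbers below follow from closed formulae, and no simulation is used.

Sec.~\ref{sec:theory} fixes our notation and assumptions. In Sec.~\ref{sec:timing} we derive three properties of the modulation, and in Sec.~\ref{sec:stat} we define our tests. The results are in Sec.~\ref{sec:results} and our conclusions in Sec.~\ref{sec:conclusion}. An Appendix deals with gravitational focusing.

\section{Theoretical framework}
\label{sec:theory}

We work in the rest frame of the Sun, with the $z$ axis normal to the ecliptic, and write DM velocities as $\vec v=(\vec v_\parallel,z)$. The detector velocity $\vec u(t)$ runs over a circle of radius $V=29.8$~\kms\ in the plane $z=0$. We neglect the daily rotation and treat the orbit as circular.\footnote{By Hamilton's hodograph theorem, the velocity on a Kepler ellipse also runs over a circle. The identities of Secs.~\ref{sec:md} and~\ref{sec:high} thus hold for the eccentric orbit too, with velocities referred to the centre of that circle.}

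By a \emph{halo} we mean a time-independent, non-negative velocity distribution $f(\vec v)$ with bounded support. Streams, i.e.\ delta functions, are allowed. The normalisation of $f$ is absorbed in the signal strength, which is a free parameter as in~\cite{CZ}. Taking $f$ to be time independent at the detector neglects gravitational focusing by the Sun, as is done in~\cite{AC,HSZ} but not in~\cite{WGM,CZ}. We return to focusing in Sec.~\ref{sec:density} and in the Appendix.

Let $s=|\vec v-\vec u(t)|$ be the speed in the laboratory, and let $\langle k\rangle_f=\int{\rm d}^3v\,f k$. We abbreviate $w\equiv v_{\rm min}=\sqrt{m_TE_R/2}/\mu_T$, where $E_R$ is the recoil energy, $m_T$ the nuclear mass and $\mu_T$ the DM-nucleus reduced mass. Two halo integrals appear,
\begin{equation}
\eta_f(w,t)=\Big\langle\frac{\Theta(s-w)}{s}\Big\rangle_f\,,\qquad
h_f(w,t)=\Big\langle\frac{(s^2-w^2)_+}{s}\Big\rangle_f\,,
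\end{equation}
with $x_+=\max(x,0)$. They obey $\partial_wh_f=-2w\,\eta_f$ (see also~\cite{KW}). The elastic rate on one nuclide is ${\rm d}R/{\rm d}E_R=C(E_R)\,S(w,t)$, where~\cite{CZ,EFT,DGGH}
\begin{equation}
S_{\rm SI}=\eta_f\,,\qquad S_8=h_f\,,\qquad S_{\rm MD}=\frac{h_f}{w^2}+\beta\,\eta_f\,.
\label{eq:rates}
\end{equation}
Here $S_8$ describes both $\mathcal{O}_8$ and the anapole on a spin-zero nucleus. The coefficient $\beta$ is $\mu_T^2/m_\chi^2$ plus a non-negative term from the nuclear magnetic moment, with $m_\chi$ the DM mass.

We take $\beta$ to be constant, and $C(E_R)$ to have the same shape in the three models. This is the case for spin-zero isoscalar nuclei, such as $^{16}$O, $^{28}$Si and $^{40}$Ca. It also holds for any nucleus in the long-wavelength limit relevant to GeV-scale DM. Recoils with $w<w_0$ are assumed not to be recorded.

The Galactic rest frame has velocity $\vec c=-\vec v_\odot$. Let $\vec r=\vec v-\vec c$. We call a halo \emph{bound} if it vanishes for $r>v_{\rm esc}=544$~\kms, and \emph{isotropic} if it is a bounded function of $r$ alone. The SHM is $f\propto e^{-r^2/2\sigma_v^2}\,\Theta(v_{\rm esc}-r)$, with $\sigma_v=164$~\kms\ and $\vec v_\odot=(11,232,7)$~\kms\ in Galactic coordinates~\cite{CZ}. The ecliptic is spanned by $(0.9941,0.1088,0.0042)$ and $(-0.0504,0.4946,-0.8677)$~\cite{McCabe}, which gives $c_\parallel=114.0$~\kms\ and $c_z=202.5$~\kms. The Galactic speed of the detector, $d=|\vec c-\vec u|$, satisfies
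\begin{equation}
d^2=|\vec c|^2+V^2+2Vc_\parallel\cos\theta\,,\qquad \theta=2\pi(t-t_0)/{\rm year}\,,
\label{eq:d}
\end{equation}
with $t_0$ near the beginning of June. It varies between 219.3 and 248.3~\kms. An overline will denote the average over one year.

\section{Timing information in an unknown halo}
\label{sec:timing}

This section contains the three tools of our analysis. The first two describe changes of the halo that act simply on the whole annual signal. The third is a constraint that no halo can evade.

\subsection{Partner streams}
\label{sec:partner}

The laboratory speed of a stream is given by $s^2=|\vec v|^2+V^2-2\vec v_\parallel\cdot\vec u(t)$ (see e.g.~\cite{SFG}). Its extrema over the year are $s_\pm^2=(v_\parallel\pm V)^2+z^2$, and the triangle inequality gives $s_+-s_-\le2V\le s_++s_-$. We define $\kappa_-=2V/(s_++s_-)\le1$.

\emph{For every $\kappa\in[\kappa_-,1]$ there is a velocity $\vec v^\kappa$ whose laboratory speed is $\kappa s(t)$ at all times. It can be chosen bound if $\vec v$ is bound.}

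Geometrically, the circle traced by $\vec u$ lies on an Apollonius sphere of the two velocities. Explicitly, set
\begin{equation}
\vec v^\kappa_\parallel=\kappa^2\vec v_\parallel\,,\qquad
z_\kappa^2=\kappa^2(|\vec v|^2+V^2)-V^2-\kappa^4v_\parallel^2\,,\qquad z_\kappa\ge0\,.
\label{eq:partner}
\end{equation}
Then $|\vec v^\kappa|^2+V^2=\kappa^2(|\vec v|^2+V^2)$, and so $|\vec v^\kappa-\vec u|^2=\kappa^2s^2$. Using $s_+^2+s_-^2=2(|\vec v|^2+V^2)$ and $s_+^2-s_-^2=4Vv_\parallel$, we find
\begin{equation}
16V^2z_\kappa^2=\big[\kappa^2(s_++s_-)^2-4V^2\big]\big[4V^2-\kappa^2(s_+-s_-)^2\big]\,.
\end{equation}
Both factors are non-negative for $\kappa_-\le\kappa\le1$, so $z_\kappa$ is real.

To prove the last claim, write
\begin{equation}
|\vec v^\kappa-\vec c|^2=\kappa^2\big(|\vec v|^2+V^2-2\vec c_\parallel\cdot\vec v_\parallel\big)-V^2+|\vec c|^2-2c_zz_\kappa\,.
\end{equation}
As a function of $\kappa^2$, $z_\kappa$ is the square root of a concave function, and hence concave. The right-hand side is therefore convex, and is largest at an end point. At $\kappa=1$ it is at most $|\vec v-\vec c|^2$. At $\kappa=\kappa_-$ the partner lies in the plane $z=0$ and its extreme speeds add up to $2V$. This implies $|\vec v^\kappa|\le V$, so its Galactic speed is at most $|\vec c|+V<v_{\rm esc}$.

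We denote by $f^\kappa$ the halo obtained from $f$ by moving each stream with $\kappa_-\le\kappa$ to $\vec v^\kappa$ and discarding the others. A discarded stream has $\kappa s<\kappa_-s_+\le2V$. Consequently, at all times,
\begin{equation}
\langle k(s)\rangle_{f^\kappa}=\langle k(\kappa s)\rangle_f\qquad\text{if } k(s)=0\text{ for } s<2V\,.
\label{eq:key}
\end{equation}

\subsection{Displacement of an isotropic halo}
\label{sec:iso}

For a radial distribution $\rho(r)$, let $G(x)=\int_{|x|}^\infty r\rho\,{\rm d}r$. Integrating over a sphere of radius $s$ around $\vec u$ gives the distribution of laboratory speeds,
\begin{equation}
p(s,t)=\frac{2\pi s}{d}\,\big[G(s-d)-G(s+d)\big]\,.
\label{eq:p}
\end{equation}
For an isotropic halo we define
\begin{equation}
F(x)=\int_{|x|}^\infty rf\,{\rm d}r\,,\qquad K(x)=\int_x^\infty F\,,\qquad J(x)=\int_x^\infty K\,.
\end{equation}
Since $\partial_w\eta=-p(w,t)/w$, we have
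\begin{equation}
\eta_f=\frac{2\pi}{d}\,\big[K(w-d)-K(w+d)\big]\,.
\label{eq:etaiso}
\end{equation}

There is one sphere in velocity space that contains both $\vec c$ and the circle traced by $\vec u$. Its centre $\vec b$ lies on the $z$ axis, and its radius is $R$, with
\begin{equation}
b_z=\frac{|\vec c|^2-V^2}{2c_z}\,,\qquad R=\sqrt{b_z^2+V^2}=134.5~{\rm km~s}^{-1}\,.
\end{equation}
Let $\vec a=2(\vec c-\vec b)$. From $|\vec c-\vec b|=|\vec u-\vec b|$ it follows that $\vec a\cdot(\vec c-\vec u)=d^2$. Thus, on functions of $d$ and at all times,
\begin{equation}
\vec a\cdot\nabla_{\vec c}=d\,\partial_d\,.
\label{eq:shift}
\end{equation}

\subsection{Conservation of the number density}
\label{sec:density}

The integral of $\eta_f$ over all $w$ counts the particles, and so it cannot modulate. We need a version of this fact that uses only data above threshold. Related bounds were obtained in~\cite{Frandsen}, and to first order in $V$ in~\cite{HSZ}.

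Let $\phi(y)$ be continuous, piecewise smooth and non-decreasing, with $\phi=0$ for $y\le w_0+V$. Let $\tau={\rm sign}(\cos\theta)$, and define
\begin{equation}
\chi(w,t)=\partial_w\big[w\,\phi(w-\tau V)\big]\,,
\end{equation}
which vanishes below threshold. \emph{Every SI signal satisfies}
\begin{equation}
M[S]\equiv\overline{\cos\theta\int{\rm d}w\,\chi\,S}\;\le\;0\,.
\label{eq:ineq}
\end{equation}
Indeed, $\int{\rm d}w\,\chi\,\eta_f=\langle\phi(s-\tau V)\rangle_f$. Since $s$ and $|\vec v|$ differ by at most $V$,
\begin{equation}
\cos\theta\;\phi(s-\tau V)\le\cos\theta\;\phi(|\vec v|)
\label{eq:pointwise}
\end{equation}
for both signs of $\cos\theta$. The right-hand side averages to zero. The argument has three extensions.

\emph{Lighter DM.} Suppose that $w$ is computed with a reference mass $m_{\rm ref}\ge m_\chi$. The signal is then $\eta_f(w/\kappa,t)$, where $\kappa\le1$ is the ratio of the reduced masses. Its integral against $\chi$ is $\kappa\langle\phi(\kappa s-\tau V)\rangle_f$, and Eq.~(\ref{eq:pointwise}) applies to $\kappa s$ and $\kappa|\vec v|$.

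\emph{Backgrounds.} Let $B(w)$ be time independent and non-increasing, and vanish at large $w$. Integration by parts gives
\begin{equation}
M[B]=\frac1\pi\int w\,\big[\phi(w-V)-\phi(w+V)\big]\,(-{\rm d}B)\le0\,.
\end{equation}

\emph{Gravitational focusing.} If $f$ at the detector depends on time, we only need $\overline{\cos\theta\,\langle\phi(|\vec v|)\rangle_f}=0$. Assume that the incoming halo is symmetric under reflection in the plane containing $\vec c$ and the ecliptic pole. This reflection preserves the solar potential and exchanges the positions of the Earth at $\theta$ and $\pi-\theta$. Hence $\langle\phi(|\vec v|)\rangle_f$ is the same at these two phases, and the average vanishes. Eq.~(\ref{eq:ineq}) is therefore exact with focusing for all such halos. They include every halo that is axially symmetric about $\vec c$.

\section{Statistical framework}
\label{sec:stat}

We describe the events as a Poisson process in energy and time. Following~\cite{CZ}, a 2D analysis uses both variables and a 1D analysis only the energies. We call a $p$-value \emph{halo-independent} if ${\rm Prob}(p\le\alpha)\le\alpha$ for all $\alpha$, for every halo and signal strength under the null hypothesis.

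\subsection{Degenerate hypotheses}
\label{sec:degenerate}

Suppose that the null interaction, with some halo, reproduces the true signal for all $w\ge w_0$ and all $t$. The data then have the same distribution in the two cases, whatever the exposure, detector response and background. Any halo-independent $p$-value thus obeys ${\rm Prob}(p\le\alpha)\le\alpha$ under the true model as well. Its median, which is the figure of merit in~\cite{CZ}, is at least $1/2$. We then say that there is \emph{no power}.

This is the situation of the 1D analysis for $w_0\ge V$. A stream along the $z$ axis has the constant laboratory speed $\sqrt{z^2+V^2}$. Superpositions of such streams give, as $\eta$, any non-increasing function of $w\ge V$ that vanishes at large $w$. Both $\overline{S_8}$ and $\overline{S_{\rm MD}}$ are of this type.

\subsection{A halo-independent $p$-value}
\label{sec:pvalue}

Consider a detector with negligible energy smearing that runs for a whole number of years. Its energy window is assumed to extend beyond the end point of the signal. Our null hypothesis is that the intensity in $(w,t)$ is
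\begin{equation}
\lambda(w,t)=w\,\epsilon(w)\,\big[S(w,t)+B(w)\big]\,.
\end{equation}
The known function $\epsilon$ contains the form factor and efficiency, and is bounded away from zero. $S$ is the SI signal of any halo with $m_\chi\le m_{\rm ref}$, and $B$ is any non-increasing background, set to zero above the window. To each event we assign the weight
\begin{equation}
X(w,t)=\frac{\cos\theta\;\chi(w,t)}{w\,\epsilon(w)}\,.
\end{equation}
By Sec.~\ref{sec:density}, $\int X\lambda\le0$ under the null hypothesis. Fix $\gamma>0$ in advance, with $\gamma|X|<1$, and set
\begin{equation}
p=\min\Big\{1,\ \prod_i(1+\gamma X_i)^{-1}\Big\}\,.
\label{eq:pvalue}
\end{equation}
For a Poisson process, the mean of $\prod_i(1+\gamma X_i)$ is $\exp(\gamma\int X\lambda)\le1$. Markov's inequality then gives ${\rm Prob}(p\le\alpha)\le\alpha$ at every exposure. Such products are a standard device of testing by betting~\cite{Shafer}.

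For large samples one can also use $Z=\sum_iX_i/(\sum_iX_i^2)^{1/2}$. By the central limit theorem, a one-sided Gaussian test based on $Z$ is asymptotically valid.

\section{Results}
\label{sec:results}

\subsection{Magnetic dipole}
\label{sec:md}

\emph{For any halo $f$ and any DM mass, define}
\begin{equation}
g=\beta f+2\int_0^1\frac{{\rm d}\kappa}{\kappa^2}\,f^\kappa\,.
\label{eq:gmd}
\end{equation}
\emph{Then $g$ is a halo, it is bound if $f$ is bound, and}
\begin{equation}
\eta_g(w,t)=\frac{h_f(w,t)}{w^2}+\beta\,\eta_f(w,t)\qquad\text{for all } w\ge2V\text{ and all } t\,.
\label{eq:md}
\end{equation}

Clearly $g$ is non-negative and time independent. Its integral is $\langle\beta+2/\kappa_--2\rangle_f$, which is finite. The statement about bound halos follows from Sec.~\ref{sec:partner}. For $w\ge2V$, Eq.~(\ref{eq:key}) gives
\begin{equation}
2\int_0^1\frac{{\rm d}\kappa}{\kappa^2}\,\eta_{f^\kappa}
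=\Big\langle\frac{\Theta(s-w)}{s}\int_{w/s}^1\frac{2\,{\rm d}\kappa}{\kappa^3}\Big\rangle_f
=\Big\langle\frac{(s^2-w^2)_+}{w^2s}\Big\rangle_f\,,
\end{equation}
which proves Eq.~(\ref{eq:md}).

By Sec.~\ref{sec:degenerate}, the 2D analysis has no power to reject SI in favour of MD interactions for $w_0\ge2V=59.6$~\kms. This remains true if the DM mass is known and only bound halos are admitted. For $m_\chi=3$~GeV on oxygen, the corresponding energy threshold is about 33~eV. In the Appendix we show that, over unrestricted halos, gravitational focusing does not restore any power for $w_0\ge72$~\kms.

The result extends to a compound in the long-wavelength limit. Assume that all nuclei that couple under the SI hypothesis share one function $w'(E_R)$. Assume also that $w'=\kappa_Tw_T$ with $\kappa_T\le1$, where $w_T(E_R)$ refers to MD scattering on nucleus $T$. Eq.~(\ref{eq:md}) writes the MD signal on $T$ as $\eta_{g_T}(w_T,t)$. By Eq.~(\ref{eq:key}), this equals $\kappa_T\,\eta_{g_T^{\kappa_T}}(w',t)$ for $w'\ge2V$. The sum over $T$ is then the SI signal of a single halo.

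For Al$_2$O$_3$ there are two such SI hypotheses.
\begin{enumerate}
\item Equal couplings to protons and neutrons, and a mass $\sqrt{m_{\rm O}m_{\rm Al}}\simeq19$~GeV, at which the two nuclei have the same $v_{\rm min}$. This reproduces the MD signal of every lighter particle above 0.38~keV.
\item A mass of 3~GeV and a proton to neutron coupling ratio of $-14/13$, which decouples aluminium. This reproduces the MD signal of a 3~GeV particle above about 33~eV.
\end{enumerate}

\subsection{$\mathcal{O}_8$ and anapole: high threshold}
\label{sec:high}

For an isotropic halo, let $\sigma_*^2$ be the supremum of $rK(r)/F(r)$ over the region $F>0$.

\emph{Define $g=0$ in the ball $|\vec v-\vec b|^2<R^2+\sigma_*^2$, and elsewhere}
\begin{equation}
g(\vec v)=2F(r)+2\,\frac{\vec a\cdot\vec r}{r^3}\,\big[rF(r)+K(r)\big]\,.
\label{eq:g8}
\end{equation}
\emph{Then $g$ is a halo, it is bound if $f$ is bound, and}
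\begin{equation}
\eta_g(w,t)=h_f(w,t)\qquad\text{for all } w\ge w_*\equiv R+\sqrt{R^2+\sigma_*^2}\ \text{ and all } t\,.
\label{eq:o8}
\end{equation}

We first check positivity. Since $\vec a\cdot\vec r=|\vec v-\vec b|^2-R^2-r^2$, Eq.~(\ref{eq:g8}) reads
\begin{equation}
g=\frac{2}{r^3}\Big[\big(|\vec v-\vec b|^2-R^2\big)(rF+K)-r^2K\Big]\,.
\end{equation}
Outside the ball, the square bracket is at least $r(\sigma_*^2F-rK)\ge0$. The singular point $r=0$ lies inside the ball. Also, $g$ vanishes wherever $F$ does, so it is bound if $f$ is.

For $s\ge w_*$, a sphere of radius $s$ around $\vec u$ does not meet the ball, because $|\vec u-\vec b|=R$. We may therefore use Eq.~(\ref{eq:g8}) on the whole sphere, and we also have $s>2R\ge d$. With $\vec a$ held fixed, Eq.~(\ref{eq:g8}) is
\begin{equation}
g=2F(r)+\vec a\cdot\nabla_{\vec c}\big[2K(r)/r\big]\,.
\end{equation}
The radial distributions $2F$ and $2K/r$ have $G=2xK+2J$ and $G=2J$, respectively. Writing $K_\pm=K(s\pm d)$ and $J_\pm=J(s\pm d)$, Eqs.~(\ref{eq:p}) and~(\ref{eq:shift}) give
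\begin{align}
\frac{p_g}{4\pi s}&=\frac{(s-d)K_--(s+d)K_++J_--J_+}{d}+d\,\partial_d\,\frac{J_--J_+}{d}\nonumber\\
&=\frac{(s-d)K_--(s+d)K_+}{d}+K_-+K_+=\frac{s}{d}\,(K_--K_+)\,.
\end{align}
By Eq.~(\ref{eq:etaiso}), $p_g=2s^2\eta_f$. Hence $\partial_w\eta_g=-2w\eta_f=\partial_wh_f$. Both $\eta_g$ and $h_f$ vanish at large $w$, which proves Eq.~(\ref{eq:o8}).

In the SHM, $F\le\sigma_v^2f$, and so $-F'=rf\ge rF/\sigma_v^2$. Integration gives $K\le\sigma_v^2F/r$, i.e.\ $\sigma_*\le\sigma_v$. In any bound isotropic halo, $K\le(v_{\rm esc}-r)F$, and so $\sigma_*\le v_{\rm esc}/2$. Therefore
\begin{equation}
w_*\le347~{\rm km~s}^{-1}\ \ \text{(SHM)}\,,\qquad w_*\le438~{\rm km~s}^{-1}\ \ \text{(any bound isotropic halo)}\,.
\end{equation}
Laboratory speeds in the SHM reach 792~\kms. For light DM, the first bound thus covers all masses up to about 2.2 times the smallest detectable one. The halo $g$ is then a lowered Maxwellian, $F\propto(e^{-r^2/2\sigma_v^2}-e^{-v_{\rm esc}^2/2\sigma_v^2})_+$, with a dipole anisotropy. The relative amplitude of the dipole is at most $(2R/r)(1+\sigma_v^2/r^2)$, or 0.6 at $r=500$~\kms.

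Ref.~\cite{AC} takes SI scattering as the true model and $\mathcal{O}_8$ as the model to be rejected. This ordering has a degeneracy too.

\emph{Let $w_0\ge2V$. Let $f$ be a bound halo whose Laplacian is a finite measure, non-negative on the set $s_+>w_0$. Denote by $q$ the restriction of $\nabla^2f$ to this set. Then the bound halo $g=\frac12\int_0^1q^\kappa\,{\rm d}\kappa/\kappa$ satisfies $h_g=\eta_f$ for all $w\ge w_0$ and all $t$.}

Indeed, Eq.~(\ref{eq:key}) gives $h_g=\int{\rm d}^3v\,\Psi\,\nabla^2f$, where
\begin{equation}
\Psi=\Theta(s-w)\int_{w/s}^1\frac{{\rm d}\kappa}{2\kappa}\,\frac{\kappa^2s^2-w^2}{\kappa s}=\frac{(s-w)_+^2}{2s}\,.
\end{equation}
Now $\nabla^2\Psi=s^{-1}\partial_s^2(s\Psi)=\Theta(s-w)/s$, and two integrations by parts prove the claim. A lowered Maxwellian has $\nabla^2f\ge0$ for $r\ge\sqrt3\,\sigma_v$. Since $r\ge s-d$, it meets the hypothesis for $w_0\ge533$~\kms.

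Anisotropy is necessary in these constructions. For a bound isotropic halo and $w\ge325$~\kms, we have $K(w+d)=0$. Eq.~(\ref{eq:etaiso}) then shows that $\mathcal{D}=\partial_w+\partial_d$ annihilates the product $d\,\eta_f$. On the other hand, wherever the signal is non-zero,
\begin{equation}
\mathcal{D}\,(d\,h_f)=4\pi J(w-d)>0\,,\qquad
\mathcal{D}\,\frac{d\,h_f}{w^2}=-4\pi\int_1^\infty{\rm d}y\;y(y-1)F(wy-d)<0\,.
\end{equation}
At a known mass, timing thus separates the three models if the halo is assumed to be bound and isotropic. The assumption of isotropy cannot be dropped.

\subsection{$\mathcal{O}_8$ and anapole: low threshold}
\label{sec:low}

We now compute the sensitivity of the test in Sec.~\ref{sec:pvalue}. We take the true signal to be $S_8$ in the SHM, with $\langle1\rangle_f=1$, $m_\chi=m_{\rm ref}$ and $\epsilon=1$. In this calculation we neglect backgrounds and focusing. Speeds are in \kms. We let $\phi$ rise linearly from 0 to 1 between $w_0+V$ and $w_0+V+L$, with $w_0+L\le100$.

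\subsubsection{Mean of the test statistic}

Integration by parts gives $\int\chi h_f\,{\rm d}w=\int2s^2\eta_f(s,t)\,\phi(s-\tau V)\,{\rm d}s$. If $\phi$ is replaced by 1, this is $\frac23\langle s^2\rangle_f=\frac23(\langle r^2\rangle_f+d^2)$, which contributes $\frac23Vc_\parallel$ to $M$. In other words, an SI interpretation of the signal requires more DM particles in June than in December.

To bound the remainder, we pair each time $t$ with $\cos\theta>0$ with the time $t'$ half a year later. This gives
\begin{align}
M[S_8]&=\frac23Vc_\parallel-\overline{(\cos\theta)_+\int2s^2\,Q\,{\rm d}s}\,,\\
Q&=\big[\phi(s+V)-\phi(s-V)\big]\eta_f(s,t)+\big[1-\phi(s+V)\big]\big[\eta_f(s,t)-\eta_f(s,t')\big]\,.\nonumber
\end{align}

The second term of $Q$ is supported at $s\le100$. It is non-positive there, because $d(t)>d(t')$ and $\partial_d\eta_f<0$. To verify the latter, set $E(x)=e^{-x^2/2\sigma_v^2}$. By Eq.~(\ref{eq:etaiso}), $\partial_d\eta_f<0$ is equivalent to
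\begin{equation}
E(d-s)+E(d+s)<\frac1d\int_{s-d}^{s+d}E\,.
\end{equation}
For $s\le100$ and $219\le d\le249$, the left side is at most $E(119)+E(219)<1.18$. The right side is at least $\frac1{249}\int_{-119}^{319}E>1.22$.

In the first term of $Q$ we have $d\ge234.2$. Eq.~(\ref{eq:etaiso}) shows that $\eta_f(0,t)$ decreases with $d$, and gives $\eta_f(s,t)\le\eta_f(0,t)\le3.64\times10^{-3}$. Moreover,
\begin{equation}
\int2s^2\big[\phi(s+V)-\phi(s-V)\big]{\rm d}s=4V\int\phi'(y)\Big(y^2+\frac{V^2}{3}\Big){\rm d}y\,.
\end{equation}
Using $\overline{(\cos\theta)_+}=1/\pi$, we obtain
\begin{equation}
M[S_8]\ge2265-0.1382\,\Big[\Big(w_0+V+\frac L2\Big)^2+\frac{L^2}{12}+\frac{V^2}{3}\Big]\,.
\label{eq:Mbound}
\end{equation}
For $w_0<97$ and small enough $L$, this is positive, in violation of Eq.~(\ref{eq:ineq}). The mean of $\ln(1+\gamma X)$ per event is then positive for small $\gamma$. By the law of large numbers, \emph{the $p$-value in Eq.~(\ref{eq:pvalue}) tends to zero exponentially with the exposure whenever $w_0<97$~\kms.}

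\subsubsection{Number of events}

For a large expected number of events $N$, the median significance is given by
\begin{equation}
Z^2=\frac{N M^2}{I\,W}\,,\qquad I=\overline{\int_{w_0}^\infty w\,h_f\,{\rm d}w}\,,\qquad
W=\overline{\cos^2\theta\int\chi^2h_f\,\frac{{\rm d}w}{w}}\,.
\label{eq:Z}
\end{equation}
Truncation lowers the moments of a Maxwellian. Hence $\langle s^2\rangle_f\le d^2+3\sigma_v^2\le\hat s^2$, with $\hat s=378$, and $\langle s^4\rangle_f\le d^4+10d^2\sigma_v^2+15\sigma_v^4$. The Cauchy--Schwarz inequality gives
\begin{equation}
I\le\frac14\,\overline{\langle s^3\rangle_f}\le\frac14\Big(\overline{\langle s^2\rangle_f}\;\;\overline{\langle s^4\rangle_f}\Big)^{1/2}\le1.56\times10^7\,.
\end{equation}

In the two half-years, $\chi$ starts at $\ell=w_0$ and $\ell=w_0+2V$, respectively. It equals $(2w-\ell)/L$ up to $\ell+L$, where we use $h_f\le\hat s$, and 1 beyond. With $x=s/(\ell+L)\ge1$, the second region contributes
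\begin{equation}
\int_{\ell+L}^s\frac{s^2-w^2}{s\,w}\,{\rm d}w=\frac{s^2}{\ell+L}\Big[\frac{\ln x}{x}-\frac{x^2-1}{2x^3}\Big]\le\frac{0.23\,s^2}{\ell+L}\,,
\end{equation}
since the bracket has its maximum, 0.2294, at $x\simeq4.1$. Each half-year contributes $1/4$ to $\overline{\cos^2\theta}$, so
\begin{equation}
W\le\frac14\sum_{\ell=w_0,\,w_0+2V}\Big\{\hat s\Big[2+\frac{\ell^2}{L^2}\ln\Big(1+\frac L\ell\Big)\Big]+\frac{0.23\,\hat s^2}{\ell+L}\Big\}\,.
\label{eq:Wbound}
\end{equation}

\begin{table}[t]
\centering
\begin{tabular}{cccccc}
\toprule
$w_0$ & example & $M\ge$ & $W\le$ & $N$, 1D & $N$, 2D\\
\midrule
30 & O, 3 GeV, 8 eV & 1440 & 900 & no power & $\le6.1\times10^4$\\
36 & O, 3 GeV, 12 eV & 1310 & 920 & no power & $\le7.6\times10^4$\\
55 & Ge, 1 GeV, 1 eV & 840 & 1000 & no power & $\le2.0\times10^5$\\
\bottomrule
\end{tabular}
\caption{Number of $\mathcal{O}_8$ or anapole events sufficient for a halo-independent rejection of SI scattering with median $Z=3$, for $L=V$. Speeds are in \kms. The second column gives a spin-zero target, DM mass and approximate energy threshold with this $w_0$.}
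\label{tab:N}
\end{table}

Tab.~\ref{tab:N} evaluates Eqs.~(\ref{eq:Mbound})--(\ref{eq:Wbound}). Its second row corresponds to the mass and threshold of~\cite{CZ}, and its third to the lowest germanium threshold among the upgrades in~\cite{AC}. The event numbers are of the order of those quoted in~\cite{AC} for a prescribed halo. The comparison is only indicative, since that study reverses the two hypotheses and models a realistic detector.

The same bounds control the exact $p$-value. With the tabulated $M$ and $W$, choose $\gamma=0.9M/W$. Then $\gamma|X|\le2\gamma/L<0.1$, and $\ln(1+x)\ge x-x^2/1.8$ for $|x|\le0.1$. At every exposure, the mean of $-\ln p$ is therefore at least $0.45\,NM^2/(IW)$.

\section{Summary and conclusions}
\label{sec:conclusion}

We studied which conclusions on DM model selection via timing information survive when the halo is unknown. The magnetic dipole and the anapole have similar modulations in the SHM, but behave differently in this respect.

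For the magnetic dipole, Eq.~(\ref{eq:gmd}) converts the signal of any halo into an SI signal above 60~\kms. In this range, a preference for the dipole on one nuclide must come from assumptions about the halo. This does not change the $p$-values of~\cite{CZ}, which are conditional on the SHM. Astrophysical information may also disfavour our halo, which contains many slow particles when the threshold is low.

For the anapole and $\mathcal{O}_8$, an exact degeneracy holds above 347~\kms\ when the true halo is the SHM. Below 97~\kms, conservation of the number density gives a consistent test that needs no halo model. It also works between 30 and 97~\kms, where the energy spectrum has no power. A low threshold and stable operation over a year are thus useful in combination.

Several questions remain open. We have not settled the thresholds between 97 and 347~\kms. Our test does not cover SI masses above $m_{\rm ref}$, and with focusing it assumes one reflection symmetry. A steep low-energy background leaves it valid but can remove its power, and the samples in Tab.~\ref{tab:N} far exceed those of~\cite{CZ}. Finally, our degeneracies concern one detector. They do not cover separate detectors with different targets~\cite{DGW,KW}, or Al$_2$O$_3$ with the SI mass and coupling ratio both fixed to the values of~\cite{CZ}.

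\appendix
\section{Gravitational focusing}

Here we treat the Sun as a point mass and specify halos far from it. \emph{If $w_0>(1+\sqrt2)V\simeq71.9$~\kms, every MD signal with a finite event rate is a limit of SI signals in the $L^1$ norm on $(w,t)$.} The total variation distance between two Poisson processes is at most the $L^1$ distance between their intensities. The conclusion of Sec.~\ref{sec:degenerate} therefore still applies. This is a statement of principle: unlike Eq.~(\ref{eq:gmd}), the halos below are concentrated near the ecliptic and need not be bound.

We use the known solution for a cold flow past a point mass~\cite{DC,SW}. Consider a stream of unit density and asymptotic speed $v_\infty$. At a point of the orbit at angle $\psi$ from the downstream direction, it gives two flows of density
\begin{equation}
n_\pm=\frac{Y+Y^{-1}\pm2}{4}\,,\qquad Y^2=1+\frac{4V^2}{v_\infty^2(1-\cos\psi)}\,.
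\end{equation}
As $\psi\to0$, their radial velocities tend to $v_\infty$ and their transverse velocities to $\pm\sqrt2\,V$. Both lie in the plane containing the stream direction and the Earth.

Aim the stream at latitude $\varepsilon$ above the position of the Earth at time $t'$, and let $\delta=2\pi(t-t')/{\rm year}$. For small angles, $Y\simeq2\sqrt2\,V/(v_\infty\sqrt{\varepsilon^2+\delta^2})$. The annual integral $\Lambda=\int n_+{\rm d}t$ thus diverges like $l=\ln(1/\varepsilon)$. All but a fraction $O(\ln l/l)$ of it comes from $\varepsilon l<|\delta|<1/l$. In this range the transverse direction approaches that of $\vec u$. The squared laboratory speeds of the two flows then tend uniformly to
\begin{equation}
x=v_\infty^2+(1+\sqrt2)^2V^2\qquad\text{and}\qquad x-\Delta\,,\qquad\Delta=4\sqrt2\,V^2\,.
\end{equation}
Also, $n_+/\Lambda$ and $n_-/\Lambda$ are both approximate delta functions of $t-t'$.

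The term $\beta\eta_f$ in $S_{\rm MD}$ is already an SI signal. With $f$ now the focused distribution at the detector, the other term is
\begin{equation}
\frac{h_f}{w^2}=\int_{w^2}^\infty\frac{P(x,t)}{\sqrt x}\,{\rm d}x\,,\qquad P(x,t)=x^{-3/2}\big\langle s\,\Theta(s^2-x)\big\rangle_f\,.
\end{equation}
The function $P$ is non-increasing in $x$ and vanishes at large $x$. Hence
\begin{equation}
\Gamma(x,t)=\sum_{j\ge0}(-1)^jP(x+j\Delta,t)
\end{equation}
obeys $0\le\Gamma\le P$ and $\Gamma(x,t)+\Gamma(x+\Delta,t)=P(x,t)$.

Superpose the streams labelled by $x\ge w_0^2$ and $t'$, with density $\Gamma(x,t')\,{\rm d}x\,{\rm d}t'/\Lambda$. This is a stationary, non-negative halo, and its values of $v_\infty$ lie in a compact interval away from zero. The kernel $\Theta(s-w)/s$ is bounded above threshold, and is continuous in $s$ in the $L^1({\rm d}w)$ norm. As $\varepsilon\to0$, the SI signal of this halo therefore converges in $L^1$ to
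\begin{equation}
\int_{w^2}^\infty\frac{\Gamma(x,t)+\Gamma(x+\Delta,t)}{\sqrt x}\,{\rm d}x=\frac{h_f}{w^2}\,,
\end{equation}
as claimed.

\end{document}
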